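\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[top=1.2in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\e}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
\DeclareMathOperator{\co}{co}
\newcommand{\good}{\mathcal{G}^{\mathrm{co}}}
\newcommand{\R}{\mathbb{R}}

\title{Discrepancy for random regular digraphs by symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Cook's concentration inequalities for (1) codegrees and (2) edge counts in the uniform random regular digraph. Both follow from one tail bound, obtained by shuffling a set of rows of the adjacency matrix against a disjoint set of the same size and applying Jensen's inequality. The proof works for every degree and strengthens the original theorem: the bound on edge counts no longer requires any control on codegrees.
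\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $1\le d\le n$, and draw $\Gamma$ uniformly from the directed graphs on $[n]=\{1,\dots,n\}$ in which all in-degrees and out-degrees equal $d$. Loops are permitted and multiple edges are not. Write $p=d/n$ and $\hat d=\min(d,n-d)$. We study two families of random variables.
\begin{enumerate}
\item \textbf{Codegrees:} for distinct $i_1,i_2\in[n]$, let $\co_\Gamma(i_1,i_2)$ count the vertices that receive an edge from both $i_1$ and $i_2$. For $\eta\ge0$ put
\[
\good(\eta)=\Big\{\,\big|\co_\Gamma(i_1,i_2)-p^2n\big|\le\eta\,p(1-p)n\ \text{ for all } i_1\ne i_2\,\Big\}.
\]
\item \textbf{Edge counts:} for $A,B\subset[n]$, let $e_\Gamma(A,B)$ count the edges with tail in $A$ and head in $B$. Its mean, and the scale at which we measure its deviations, are
\[
\mu=p|A||B|,\qquad \hat\mu=p\min\big\{|A||B|,\ (n-|A|)(n-|B|)\big\}.
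\]
\end{enumerate}
Cook \cite{Cook} proved exponential tail bounds for both families. They have been used to study the invertibility and the spectrum of the adjacency matrix \cite{Cook:sing,Cook:circ}. The purpose of this paper is to derive them from a single short argument.

\subsection{Background on codegrees and edge discrepancy}\label{sec_background}

For undirected random regular graphs of large degree, Krivelevich, Sudakov, Vu and Wormald \cite{KSVW} estimated codegrees by switchings and asymptotic enumeration, and deduced bounds on edge counts deterministically. Cook's main theorem also passes from codegrees to edge counts, but gives tails of the same form as for independent edges.

\begin{theorem}[Cook {\cite[Theorem 1.5]{Cook}}]\label{thm_cook}
There are absolute constants $c,C_1,C_2>0$ for which the following hold.
\begin{enumerate}
\item For $\eta\ge0$, the event $\good(\eta)$ fails with probability $O\big(n^2\hat d^2\exp(-c\eta\min\{\hat d,\eta n\})\big)$. In particular, given $K_1>0$ there is $K_2>0$ such that it fails with probability $O(n^{-K_1})$ whenever $\eta\ge K_2\max\{(\log n)/\hat d,\sqrt{(\log n)/n}\}$.
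\item For $A,B\subset[n]$ and $\tau\ge0$,
\begin{align*}
\pr\big(\{e_\Gamma(A,B)-\mu\ge\tau\hat\mu\}\cap\good(\eta)\big)&\le e^{-\tau^2\hat\mu/(C_1+C_2\tau)}&&\text{if }\eta\le\min(\tfrac14,\tfrac\tau8),\\
\pr\big(\{e_\Gamma(A,B)-\mu\le-\tau\hat\mu\}\cap\good(\eta)\big)&\le e^{-\tau^2\hat\mu/C_1}&&\text{if }\eta\le\tfrac\tau4.
\end{align*}
\end{enumerate}
\end{theorem}

The proof in \cite{Cook}, which gives $C_1=64$ and $C_2=8$, applies Chatterjee's concentration theorem for exchangeable pairs \cite{Chatterjee} in three stages. A reflection of lattice paths gives the upper tail for codegrees. That bound, a resampling argument and a Catalan count control the paths that cannot be reflected, which gives the lower tail. Finally, simple switchings handle edge counts, up to an error term that is small on $\good(\eta)$.

Several later works treat related questions. Cook, Goldstein and Johnson \cite{CGJ} used size biased couplings to bound the tails of linear statistics of undirected regular graphs, outside a window around the mean of relative width about $d/(n-d)$. Tikhomirov and Youssef \cite{TY} used martingales to treat linear statistics of digraphs with $n^\alpha\le d\le n/2$. Their bound is conditional on a good event, and for edge counts it applies to deviations of order at least $\sqrt{d|A||B|}$. Klimo\v sov\'a, Reiher, Ruci\'nski and \v Sileikis \cite{KRRS} estimated codegrees in biregular graphs by switchings and enumeration. Concentration can also be deduced from functional inequalities for the switch chain, which are themselves substantial theorems; see \cite{TY:switch} for small degrees and \cite{FQW} for a spectral gap with arbitrary degrees. We are not aware of an earlier alternative proof of Theorem~\ref{thm_cook} in its full range.

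\subsection{Results}\label{sec_results}

We prove the following stronger statement.

\begin{theorem}[Main theorem]\label{thm_main}
Let $1\le d\le n$.
\begin{enumerate}
\item (Codegrees) For every $\eta\ge0$,
\begin{equation}\label{main_co}
\pr\big(\good(\eta)^c\big)\le n^2\exp\Big(-\frac{\eta\min\{\hat d,\eta n\}}{72}\Big).
\end{equation}
\item (Edge counts) For all $A,B\subset[n]$ and $\tau\ge0$,
\begin{align}
\pr\big(e_\Gamma(A,B)-\mu\ge\tau\hat\mu\big)&\le\exp\Big(-\frac{\tau^2\hat\mu}{4+2\tau}\Big),\label{main_up}\\
\pr\big(e_\Gamma(A,B)-\mu\le-\tau\hat\mu\big)&\le\exp\Big(-\frac{\tau^2\hat\mu}{4}\Big).\label{main_low}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with Theorem \ref{thm_cook}]
Theorem~\ref{thm_cook} follows with $c=1/72$, $K_2=72(K_1+2)$, $C_1=4$ and $C_2=2$. (When $\hat d=0$ the digraph is complete and $\good(\eta)$ always holds.) Since part (2) does not involve $\good(\eta)$, it is also informative for bounded $d$.
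\end{remark}

The idea is to compare $X=e_\Gamma(A,B)$ with $Y=e_\Gamma(A',B)$, where $A'$ is disjoint from $A$ and of the same size. After suitable conditioning, $X-Y$ is a sum of at most $X+Y$ independent signs, so $X$ is close to $Y$. On the other hand, the number of edges entering $B$ is fixed, so an excess in $X$ produces on average a deficit in $Y$. These two facts force $X$ to be close to its mean. Codegrees need no further construction: once the out-neighborhood of $i_1$ is revealed, $\co_\Gamma(i_1,i_2)$ is an edge count in the rest of the digraph.

The ingredients have precedents. The closest is the shuffling coupling of Cook \cite[Lemma 3.1]{Cook:sing}, which randomizes two rows of the adjacency matrix by independent switchings. There it is used for anti-concentration, which needs many switchings and so takes the codegree bound of \cite{Cook} as an input. Concentration needs only an upper bound on the number of switchings, and this comes for free. Resampling two rows given their sum is also the move of the Curveball algorithm \cite{Verhelst,Strona}, and is applied to many disjoint pairs at once in \cite{CBS}. Comparison with a second sample is classical symmetrization \cite{VC,LT}, although here the two samples are dependent. Exponential inequalities with a random variance term, such as \eqref{hyp_exp} below, are familiar from the work of de la Pe\~na \cite{dlP}. Our contribution is to combine these devices through the identity \eqref{hyp_mean}. No result from these works is assumed.

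\subsection{Extension to biregular bipartite graphs}\label{sec_extend}

As in \cite{Cook}, one can also consider a uniform bipartite graph with parts $[m]$ and $[n]$, where $m\ge2$, having degree $d=pn$ on the first part and $d'=pm$ on the second. Part (2) of Theorem~\ref{thm_main} then holds for $A\subset[m]$ and $B\subset[n]$, with $\hat\mu=p\min\{|A||B|,(m-|A|)(n-|B|)\}$. Part (1) holds for codegrees of pairs in $[m]$, with prefactor $m^2$, provided $\eta\ge2/(m-1)$. See Remarks~\ref{rmk_bip1} and~\ref{rmk_bip2}.

\medskip

Section~\ref{sec_sym} contains the symmetrization step, and Section~\ref{sec_shuffle} combines it with shuffling to prove a tail bound for submatrix sums. Parts (1) and (2) of Theorem~\ref{thm_main} are read off from this bound in Sections~\ref{sec_codeg} and~\ref{sec_edge}.

\subsection{Notation}

For a matrix $M$ we write $R_i$ for row $i$, and $e_M(A,B)=\sum_{i\in A}\sum_{j\in B}M(i,j)$. The adjacency matrix of $\Gamma$ is uniform among the $n\times n$ matrices with entries in $\{0,1\}$ whose rows and columns all sum to $d$. Its transpose has the same law. A vector in $\{-1,1\}^D$ is \emph{balanced} if its coordinates sum to zero.

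\section{Concentration of measure and symmetrization}\label{sec_sym}

The following lemma turns a comparison between two random variables into a tail bound for one of them.

\begin{lemma}[Symmetrization]\label{lem_sym}
Let $X,Y$ be random variables taking finitely many values. Suppose that for some $\nu>0$ and $\rho\in[0,1]$,
\begin{gather}
\e[\,Y\mid X\,]=\nu-\rho(X-\nu),\label{hyp_mean}\\
\e\exp\Big(\theta(X-Y)-\frac{\theta^2}{2}(X+Y)\Big)\le1\qquad\text{for all }\theta\in\R.\label{hyp_exp}
\end{gather}
Then for all $t\ge0$,
\begin{equation}\label{tails}
\pr(X-\nu\ge t)\le\exp\Big(-\frac{t^2}{4\nu+2t}\Big),\qquad
\pr(X-\nu\le-t)\le\exp\Big(-\frac{t^2}{4\nu}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality conditional on $X$, the bound \eqref{hyp_exp} remains true when $Y$ is replaced by $\e[\,Y\mid X\,]$. Substituting \eqref{hyp_mean} gives
\[
\e e^{\lambda(X-\nu)}\le e^{\theta^2\nu},\qquad\text{where }\ \lambda=(1+\rho)\theta-(1-\rho)\frac{\theta^2}{2}.
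\]
For the upper tail take $\theta=t/(2\nu+t)\in[0,1]$. Then $\lambda\ge\theta-\theta^2/2\ge0$, and by Markov's inequality
\[
\pr(X-\nu\ge t)\le e^{\theta^2\nu-\lambda t}\le e^{\theta^2(2\nu+t)/2-\theta t}=e^{-t^2/(4\nu+2t)}.
\]
For the lower tail take $\theta=-t/(2\nu)$. Then $\lambda\le\theta\le0$, and
\[
\pr(X-\nu\le-t)\le e^{\theta^2\nu+\lambda t}\le e^{\theta^2\nu+\theta t}=e^{-t^2/(4\nu)}.\qedhere
\]
\end{proof}

\section{The shuffling construction}\label{sec_shuffle}

We allow unequal column sums, so that the result still applies after a row has been revealed.

\begin{proposition}[Tail bound for submatrix sums]\label{prop_key}
Let $M$ be uniform on the set, assumed nonempty, of $m\times n$ matrices with entries in $\{0,1\}$, all row sums equal to $d$, and column sums $c_1,\dots,c_n$. Let $A\subset[m]$ and $B\subset[n]$ satisfy
\[
a:=|A|\le\frac m2,\qquad \nu:=\frac am\sum_{j\in B}c_j>0.
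\]
Then $X=e_M(A,B)$ obeys the bounds \eqref{tails}.
\end{proposition}

\begin{proof}
Fix a set $A'\subset[m]\setminus A$ of size $a$ and a bijection $i\mapsto i'$ from $A$ to $A'$. We check the hypotheses of Lemma~\ref{lem_sym} for $Y=e_M(A',B)$.

The $m-a$ rows outside $A$ contain $m\nu/a-X$ ones in the columns of $B$. Permuting these rows changes neither $X$ nor the law of $M$, so given $X$ they all have the same expected share of this total. Hence
\[
\e[\,Y\mid X\,]=\frac{a}{m-a}\Big(\frac{m\nu}{a}-X\Big)=\nu-\frac{a}{m-a}(X-\nu),
\]
which is \eqref{hyp_mean} with $\rho=a/(m-a)\le1$.

For \eqref{hyp_exp}, condition on the rows outside $A\cup A'$ and on the vectors $R_i+R_{i'}$ for $i\in A$. This fixes $X+Y$ and the sets
\[
D_i=\{j\in[n]: M(i,j)+M(i',j)=1\}.
\]
The difference $R_i-R_{i'}$ vanishes outside $D_i$. Its restriction $\xi_i\in\{-1,1\}^{D_i}$ is balanced, because the two rows have equal sums. Conversely, each choice of balanced vectors $(\xi_i)_{i\in A}$ determines exactly one $0/1$ matrix consistent with the conditioning, and that matrix has the required row and column sums. Thus the $\xi_i$ are independent uniform balanced vectors.

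We may generate $\xi_i$ by choosing a uniform perfect matching of $D_i$, and then giving each matched pair the values $(1,-1)$ or $(-1,1)$ according to an independent fair coin. Indeed, the result is balanced and its law is invariant under permutations of $D_i$, so it is uniform. Do this independently for each $i\in A$, and condition on the matchings too. In the sum
\[
X-Y=\sum_{i\in A}\ \sum_{j\in D_i\cap B}\xi_i(j),
\]
a matched pair contributes a fair sign if exactly one of its elements lies in $B$, and zero otherwise. So $X-Y$ is a sum of $N$ independent fair signs, where $N$ is fixed by the conditioning and
\[
N\le\sum_{i\in A}|D_i\cap B|\le X+Y.
\]
The conditional expectation of $e^{\theta(X-Y)}$ is therefore $(\cosh\theta)^N\le e^{\theta^2(X+Y)/2}$. Dividing by the right-hand side and averaging over the conditioning gives \eqref{hyp_exp}.
\end{proof}

\section{Uniform bounds on codegrees}\label{sec_codeg}

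\begin{proof}[Proof of Theorem \ref{thm_main}, part (1)]
If $d=n$ then $\good(\eta)$ always holds. Otherwise, passing to the complementary digraph replaces $p$ by $1-p$, and adds $n-2d$ both to each codegree and to $p^2n$. This preserves $\good(\eta)$, so we may assume $1\le d=\hat d\le n/2$. We may also assume $\eta\ge2/(n-1)$, since otherwise $\eta d<2$ and the right-hand side of \eqref{main_co} exceeds $1$.

Fix $i_1\ne i_2$ and put $X=\co_\Gamma(i_1,i_2)$. Condition on the out-neighborhood $B$ of $i_1$, and delete row $i_1$ from the adjacency matrix. The remaining matrix $M$ is uniform among the $(n-1)\times n$ matrices with entries in $\{0,1\}$, row sums $d$, and column sums $d-1$ on $B$ and $d$ elsewhere. Moreover $X=e_M(\{i_2\},B)$, and the corresponding value of $\nu$ is
\begin{equation}\label{comean}
\nu=\frac{d(d-1)}{n-1}=p^2n-\frac{p(1-p)n}{n-1}.
\end{equation}
Since $1/(n-1)\le\eta/2$ and $p(1-p)n\ge d/2$,
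\[
|X-p^2n|>\eta\,p(1-p)n\quad\Longrightarrow\quad|X-\nu|>t:=\eta d/4.
\]
If $d=1$ this cannot happen, as $X=\nu=0$. If $d\ge2$ then $n\ge4$ and $\nu>0$, so Proposition~\ref{prop_key} applies with $m=n-1$ and $a=1$. Using $\nu\le d^2/n$, we have
\[
\frac{4\nu+2t}{t^2}\le\frac{64}{\eta^2n}+\frac{8}{\eta d}\le\frac{72}{\eta\min\{d,\eta n\}},
\]
and so $\pr(|X-\nu|>t\mid B)\le2\exp(-\eta\min\{d,\eta n\}/72)$. Averaging over $B$ and summing over the $\binom n2$ pairs gives \eqref{main_co}.
\end{proof}

\begin{remark}\label{rmk_bip1}
In the setting of Section~\ref{sec_extend}, \eqref{comean} becomes
\[
\nu=\frac{d(d'-1)}{m-1}=p^2n-\frac{p(1-p)n}{m-1}.
\]
After reducing to $p\le1/2$, either $d'=1$ and $X=\nu=0$, or $m\ge4$ and $\nu>0$. For $\eta\ge2/(m-1)$ the rest of the proof is unchanged. Some lower bound on $\eta$ is necessary here. The average of all codegrees is exactly $\nu$, so $\good(\eta)$ is empty when $0<p<1$ and $\eta<1/(m-1)$.
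\end{remark}

\section{Tail bounds for edge counts}\label{sec_edge}

\begin{proof}[Proof of Theorem \ref{thm_main}, part (2)]
Let $a=|A|$ and $b=|B|$. The bounds are trivial if $\hat\mu=0$, so assume $\hat\mu>0$. Regularity gives $e_\Gamma(A^c,B^c)=dn-da-db+e_\Gamma(A,B)$, that is,
\[
e_\Gamma(A^c,B^c)-p(n-a)(n-b)=e_\Gamma(A,B)-pab.
\]
Replacing $(A,B)$ by $(A^c,B^c)$ if necessary, we may thus assume $ab\le(n-a)(n-b)$, so that $\hat\mu=\mu$. Then $a\le n/2$ or $b\le n/2$. In the first case apply Proposition~\ref{prop_key} to the adjacency matrix of $\Gamma$. In the second case apply it to the transpose, with $A$ and $B$ exchanged. In both cases $\nu=\mu$, and \eqref{tails} with $t=\tau\mu$ gives \eqref{main_up} and \eqref{main_low}.
\end{proof}

\begin{remark}\label{rmk_bip2}
In the setting of Section~\ref{sec_extend}, the displayed identity holds with $m-a$ in place of $n-a$. We may then assume $ab\le(m-a)(n-b)$, so that $a\le m/2$ or $b\le n/2$, and conclude in the same way.
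\end{remark}

\begin{thebibliography}{99}

\bibitem{CBS}
C.~J. Carstens, A.~Berger and G.~Strona.
A unifying framework for fast randomization of ecological networks with fixed (node) degrees.
\emph{MethodsX}, 5:773--780, 2018.

\bibitem{Chatterjee}
S.~Chatterjee.
Stein's method for concentration inequalities.
\emph{Probab. Theory Related Fields}, 138:305--321, 2007.

\bibitem{Cook}
N.~A. Cook.
Discrepancy properties for random regular digraphs.
\emph{Random Structures Algorithms}, 50:23--58, 2017. arXiv:1410.5595.

\bibitem{Cook:sing}
N.~A. Cook.
On the singularity of adjacency matrices for random regular digraphs.
\emph{Probab. Theory Related Fields}, 167:143--200, 2017. arXiv:1411.0243.

\bibitem{Cook:circ}
N.~A. Cook.
The circular law for random regular digraphs.
arXiv:1703.05839.

\bibitem{CGJ}
N.~A. Cook, L.~Goldstein and T.~Johnson.
Size biased couplings and the spectral gap for random regular graphs.
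\emph{Ann. Probab.}, 46:72--125, 2018. arXiv:1510.06013.

\bibitem{dlP}
V.~H. de la Pe\~na.
A general class of exponential inequalities for martingales and ratios.
\emph{Ann. Probab.}, 27:537--564, 1999.

\bibitem{FQW}
W.~Fu, Q.~Qin and G.~Wang.
Spectral gap for the binary fixed-margin swap chain.
arXiv:2606.22636.

\bibitem{KRRS}
T.~Klimo\v sov\'a, C.~Reiher, A.~Ruci\'nski and M.~\v Sileikis.
Sandwiching biregular random graphs.
arXiv:2010.15751.

\bibitem{KSVW}
M.~Krivelevich, B.~Sudakov, V.~H. Vu and N.~C. Wormald.
Random regular graphs of high degree.
\emph{Random Structures Algorithms}, 18:346--363, 2001.

\bibitem{LT}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}.
Springer, 1991.

\bibitem{Strona}
G.~Strona, D.~Nappo, F.~Boccacci, S.~Fattorini and J.~San-Miguel-Ayanz.
A fast and unbiased procedure to randomize ecological binary matrices with fixed row and column totals.
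\emph{Nature Communications}, 5:4114, 2014.

\bibitem{TY}
K.~Tikhomirov and P.~Youssef.
The spectral gap of dense random regular graphs.
\emph{Ann. Probab.}, 47:362--419, 2019. arXiv:1610.01765.

\bibitem{TY:switch}
K.~Tikhomirov and P.~Youssef.
Sharp Poincar\'e and log-Sobolev inequalities for the switch chain on regular bipartite graphs.
arXiv:2007.02729.

\bibitem{VC}
V.~N. Vapnik and A.~Ya. Chervonenkis.
On the uniform convergence of relative frequencies of events to their probabilities.
\emph{Theory Probab. Appl.}, 16:264--280, 1971.

\bibitem{Verhelst}
N.~D. Verhelst.
An efficient MCMC algorithm to sample binary matrices with fixed marginals.
\emph{Psychometrika}, 73:705--728, 2008.

\end{thebibliography}

\end{document}
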